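\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf U}
\newcommand{\bn}{\mathbf N}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bc}{\mathbf C}
\newcommand{\boa}{\mathbf a}
\newcommand{\bob}{\mathbf b}
\newcommand{\boc}{\mathbf c}
\newcommand{\bod}{\mathbf d}
\newcommand{\boi}{\mathbf i}
\newcommand{\boj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Monomial Bases for Arbitrary Pairs of Reduced Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two reduced expressions of the longest element of a finite Weyl group, we construct a basis of $\bu^+$ whose members are monomials along the second expression and which is unitriangular with respect to the PBW basis of the first. The exponents are given by an explicit unimodular linear map, which is unique. This proves a strong form of a conjecture of Chari and Xi. The theorem extends to every Weyl group element of a symmetrizable Kac--Moody algebra.
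\end{abstract}

\maketitle

\section{Introduction}

A reduced expression $\boi$ of the longest element $w_0$ of a finite Weyl group determines a Poincar\'e--Birkhoff--Witt basis $\{E_\boc:\boc\in\bn^r\}$ of the positive part $\bu^+$ of the quantized enveloping algebra. In [L1], Lusztig obtained the canonical basis from these bases. For $\boi$ adapted to a quiver, he also found monomials in the divided powers of the generators which are unitriangular with respect to $\{E_\boc\}$. In [CX], Chari and Xi chose one pair of reduced expressions $\boi,\boj$ in each finite type. By case-by-case computation they found a linear map $f$ such that
\[
E_{j_1}^{(a_1)}\cdots E_{j_r}^{(a_r)}=E_\boc+\text{lexicographically higher terms},\qquad \boa=f(\boc).
\]
They conjectured that a monomial basis can be attached to each reduced expression.

In [R], Reineke related this question to Feigin's homomorphism. He obtained such linear maps when $\boi$ is adapted to a quiver and $\boj$ comes from a directed partition of its roots; see also [MR]. Fu [F] extended this to valued quivers. Further monomial bases were constructed by Deng and Du [DD] and, in finite and affine types, by Shoji and Zhou [SZ1, SZ2]. For general $\boi$, triangular monomials can be extracted from the extremal words of cuspidal modules [Mc, Kl], but this does not confine them to a reduced word. For general $\boj$ there are the string monomials of Kashiwara and Littelmann [Li], which are triangular with respect to the canonical basis for an order on strings rather than on PBW exponents.

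In this paper we prove the theorem of Chari and Xi for \emph{every} pair $\boi,\boj$, chosen independently, and give a uniform formula for $f$. Thus their conjecture holds whether the reduced expression is taken to prescribe the PBW basis, the shape of the monomials, or both. We also replace the lexicographic order by a partial order, considered in finite type by Baumann [B]. We show that this order is optimal, that $f$ is unique, and that a word supports such monomials only if it contains a reduced word for $w_0$. The construction works for any element $w$ of the Weyl group of a symmetrizable Kac--Moody algebra, and then gives a basis of $\bu^+$ over the subalgebra $\bu^+\cap T_w\bu^+$. We do not treat imaginary root vectors.

Like Reineke, we use Feigin's homomorphism. At $q=1$ it is birational, by the Chamber Ansatz of Berenstein and Zelevinsky [BZ], of which we prove the version we need. The main observation is that taking leading exponents gives an isometry between two nondegenerate bilinear forms attached to $\boj$ and $\boi$; its inverse is $f$. (For related arguments with Poisson brackets see [MO].) We return to generic $q$ by means of a positivity result of Kang and Kashiwara [KK].

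\section{Preliminaries}

Let $\fg$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\om_i$ ($i\in I$) and Weyl group $W$. Put $a_{ij}=\alpha_j(h_i)$ and $\rho=\sum_i\om_i$. The invariant form on weights satisfies $\alpha_i\cdot\la=d_i\la(h_i)$ with positive integers $d_i$. Put $q_i=q^{d_i}$ and $\ca=\bz[q,q^{-1}]$.

Let $\bu$ be the quantized enveloping algebra over $\bq(q)$, as in [L2], with generators $E_i,F_i$ and divided powers $E_i^{(n)},F_i^{(n)}$. A \emph{monomial} is a product of elements $E_i^{(n)}$, and ${}_\ca\bu^+$ is the $\ca$-span of the monomials. We write $|x|$ for the weight of $x$. Let $(\ ,\ )$ be the nondegenerate form on $\bu^+$ of [L2, 1.2], with $(E_i,E_i)=(1-q_i^{-2})^{-1}$. Let $T_i$ be the symmetry $T'_{i,-1}$ of [L2], acting compatibly on $\bu$ and on integrable modules. Thus
\[
T_i(E_j)=\sum_{m=0}^{-a_{ij}}(-1)^mq_i^{-m}E_i^{(m)}E_jE_i^{(-a_{ij}-m)}\qquad(j\ne i).
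\]

Fix $w\in W$ of length $r$, a reduced word $\boi=(i_1,\dots,i_r)$ for $w$, and a reduced word $\boj=(j_1,\dots,j_r)$ for $w^{-1}$. Put
\begin{gather*}
w_{\le k}=s_{i_1}\cdots s_{i_k},\qquad u_l=s_{j_1}\cdots s_{j_l},\qquad \beta_k=w_{\le k-1}\alpha_{i_k},\qquad
E_{\beta_k}^{(n)}=T_{w_{\le k-1}}(E_{i_k}^{(n)}),\\
P_k=(1-q_{i_k}^{-2})E_{\beta_k},\qquad \bu_{>k}=\bu^+\cap T_{w_{\le k}}\bu^+ .
\end{gather*}
For $\boa,\boc\in\bn^r$ put
\[
M_\boa=E_{j_1}^{(a_1)}\cdots E_{j_r}^{(a_r)},\qquad
E_\boc=E_{\beta_1}^{(c_1)}\cdots E_{\beta_r}^{(c_r)},\qquad
E_\boc^*=\Big(\prod_k q_{i_k}^{-\binom{c_k}2}\Big)P_1^{c_1}\cdots P_r^{c_r}.
\]
If $\fg$ is of finite type and $w=w_0$, then $\bu_{>r}=\bq(q)$ and the $E_\boc$ form an $\ca$-basis of ${}_\ca\bu^+$.

\begin{prop}\label{pbw}
\begin{enumerate}
\item[(i)] We have $\bu_{>k}\subset\bu_{>k-1}$, and the $E_\boc$ form a basis of $\bu^+$ as a right $\bu_{>r}$-module.
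\item[(ii)] For $x,y\in\bu_{>r}$ we have $(E_\boc x,E^*_\bod y)=\delta_{\boc,\bod}(x,y)$. In particular the form is nondegenerate on $\bu_{>r}$.
\item[(iii)] For $k<l$, the element $P_lP_k-q^{\beta_k\cdot\beta_l}P_kP_l$ is a linear combination of the $E^*_\boc$ with $\boc$ supported in $\{k+1,\dots,l-1\}$.
\item[(iv)] The operator $\partial_k(x)=xP_k-q^{\beta_k\cdot|x|}P_kx$ is locally nilpotent on $\bu_{>k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is due to Kimura [Ki2, \S1] and Tanisaki [T]. Part (ii) is [L2, 38.2.3 and 1.4.4]. Part (iii) is the Levendorskii--Soibelman relation; see [Ki1, \S4] for Kac--Moody type.

For (iv), put $i=i_k$. By (i), $T_{w_{\le k-1}}^{-1}$ maps $\bu_{>k}$ into $\bu^+\cap T_i\bu^+$. It turns $\partial_k$ into a multiple of the twisted derivation $\partial(x)=xE_i-q^{\alpha_i\cdot|x|}E_ix$. By [L2, 38.1.6], the algebra $\bu^+\cap T_i\bu^+$ is generated by the $\partial^m(E_j)$, $j\ne i$. These vanish for $m>-a_{ij}$ by the Serre relations.
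\end{proof}

For dominant $\la$, let $V(\la)$ be the simple module with highest weight vector $v_\la$. Let $\langle\ ,\ \rangle$ be its symmetric form for which $E_i$ is adjoint to $F_i$ and $\langle v_\la,v_\la\rangle=1$. If $(k_1,\dots,k_n)$ is a reduced word for $u\in W$, the extremal vector $v_{u\la}=T_uv_\la$ is given by
\begin{equation}\label{ext}
v_{u\la}=F_{k_1}^{(a_1)}\cdots F_{k_n}^{(a_n)}v_\la,\qquad a_m=(s_{k_{m+1}}\cdots s_{k_n}\la)(h_{k_m}).
\end{equation}
It spans its weight space, and $\langle v_{u\la},v_{u\la}\rangle=1$. We shall often use that
\begin{equation}\label{kill}
xv_{w_{\le k}\la}=T_{w_{\le k}}\big(T_{w_{\le k}}^{-1}(x)v_\la\big)=0\qquad\text{if } x\in\bu_{>k},\ |x|\neq0 .
\end{equation}

\begin{prop}\label{pos}
If $M$ is a monomial and $u,u'\in W$, then $\langle Mv_{u\la},v_{u'\la}\rangle$ is a bar-invariant element of $\bn[q,q^{-1}]$.
\end{prop}

\begin{proof}
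Bar-invariance follows from \eqref{ext}. By [KK], the $\ca$-form of $V(\la)$ is the Grothendieck group of graded projective modules over the cyclotomic quiver Hecke algebras, and the divided powers act by functors. So it has an $\ca$-basis of weight vectors, containing $v_\la$, in which all $E_i^{(n)},F_i^{(n)}$ have entries in $\bn[q,q^{-1}]$. The vectors $v_\la$ and $v_{u\la}$ are obtained from each other by applying divided powers. Hence each extremal vector is a power of $q$ times a basis vector, and the claim follows.
\end{proof}

At $q=1$ the $\ca$-form of $V(\la)$ becomes the simple $\fg$-module of highest weight $\la$, for which we keep the same notation. The Kac--Moody group $G$ of [KP], generated by $x_i(t)=\exp(tE_i)$ and $y_i(t)=\exp(tF_i)$, acts on it. The operator $T_i$ becomes $\bar s_i=y_i(1)x_i(-1)y_i(1)$. We use the subgroups $B^\pm=HN^\pm$, which satisfy $B^+\cap B^-=H$, and the Bruhat and Birkhoff decompositions. Let $\iota$ be the automorphism of $G$ exchanging $x_i(t)$ and $y_i(t)$. For $t\ne0$, a computation in $SL_2$ gives
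\begin{equation}\label{sl2}
x_i(t)\in B^-s_iB^-,\qquad y_i(t)\in B^+s_iB^+,\qquad x_i(t)\bar s_i\in y_i(t^{-1})\,t^{h_i}N^+ .
\end{equation}
In the notation of \eqref{ext} we have the familiar identity
\begin{equation}\label{mono}
\langle y_{k_1}(t_1)\cdots y_{k_n}(t_n)v_\la,v_{u\la}\rangle=t_1^{a_1}\cdots t_n^{a_n}.
\end{equation}
Indeed, the product lies in $B^+uB^+$ when all $t_m\neq0$. So the left side is a polynomial without zeros on $(\bc^\times)^n$. It therefore has a single term, which \eqref{ext} identifies.

We next define the partial order. Let $\ep_1,\dots,\ep_r$ be the standard basis of $\bz^r$, put $\ep_{r+1}=0$ and $\one=\sum_k\ep_k$, and let $>$ be the lexicographic order with $\ep_1>\dots>\ep_r>0$. Let $k^+$ be the least $m>k$ with $i_m=i_k$, or $r+1$ if there is none. The vectors
\[
\mu_k=\ep_k+\ep_{k^+}+\sum_{k<m<k^+}a_{i_mi_k}\ep_m\qquad(1\le k\le r)
\]
form a basis of $\bz^r$. We write $\boc\preceq\bod$ if $\bod-\boc\in\sum_k\bn\mu_k$. Clearly $\boc\prec\bod$ implies $\boc<\bod$.

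Put $\gamma_k(\boc)=-w_{\le k}^{-1}\sum_{m\le k}c_m\beta_m$, and let $n_k(\boc)$ be the coefficient of $\alpha_{i_k}$ in $\gamma_k(\boc)$. The recursion $\gamma_k=s_{i_k}\gamma_{k-1}+c_k\alpha_{i_k}$ shows that $\gamma_m(\mu_k)$ is $\alpha_{i_k}$ for $k\le m<k^+$ and is $0$ otherwise. Hence $n_m(\mu_k)=\delta_{mk}$, so that
\[
\boc\preceq\bod\iff n_k(\boc)\le n_k(\bod)\ \text{ for all }k.
\]
It also follows that the lattice $\{\boc:\sum c_k\beta_k=0\}$ has as basis the $\mu_k$ with $k^+\le r$.

Finally, define bilinear forms $\phi,\psi$ on $\bz^r$ by
\[
\phi(\ep_l,\ep_m)=\begin{cases}\alpha_{j_l}\cdot\alpha_{j_m}&l>m,\\ d_{j_l}&l=m,\\0&l<m,\end{cases}
\qquad
\psi(\ep_l,\ep_m)=\begin{cases}\beta_l\cdot\beta_m&l>m,\\ d_{i_l}&l=m,\\0&l<m.\end{cases}
\]
Both are triangular and nondegenerate. We have
\begin{equation}\label{npsi}
d_{i_k}n_k(\boc)=\sum_{l\le k,\ i_l=i_k}\psi(\ep_l,\boc).
\end{equation}
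To see this, put $i=i_k$ and take $\boc=\ep_m$. Both sides vanish if $m>k$. If $m\le k$, the right side is
$d_i\delta_{i,i_m}+(w_{\le m}\om_i-w_{\le k}\om_i)\cdot\beta_m=-w_{\le k}\om_i\cdot\beta_m$, which is the left side.

\section{Monomial basis}

For $1\le l\le r$ define $\boa^l\in\bn^r$ by
\[
a^l_m=(s_{j_{m+1}}\cdots s_{j_l}\om_{j_l})(h_{j_m})\quad(m\le l),\qquad a^l_m=0\quad(m>l).
\]
Since $a^l_l=1$, these vectors form a basis of $\bz^r$. Let $\bob^l$ be the lexicographically largest $\bob\in\bn^r$ such that
\[
\big\langle E_{i_1}^{(b_1)}\cdots E_{i_r}^{(b_r)}v_{u_l\om_{j_l}},v_{\om_{j_l}}\big\rangle\ne0 .
\]
By Proposition \ref{pos} this condition may be tested at $q=1$, and Lemma \ref{ansatz} below shows that some $\bob$ satisfies it. Let $L$ be the automorphism of $\bz^r$ given by $L\ep_k=\ep_k+\sum_{m<k}a_{i_mi_k}\ep_m$.

\begin{thm}\label{main}
Let $\boi$ and $\boj$ be any reduced words for $w$ and $w^{-1}$. There exists $f\in GL_r(\bz)$, with $f(\bn^r)\subset\bn^r$, having the following properties.
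\begin{enumerate}
\item[(i)] For all $\boc\in\bn^r$,
\[
M_{f(\boc)}=E_\boc+\sum_{\bod\succ\boc}E_\bod\,\xi_{\boc,\bod},\qquad \xi_{\boc,\bod}\in\bu_{>r},
\]
and $\xi_{\boc,\bod}\in\bn[q,q^{-1}]$ whenever $|E_\bod|=|E_\boc|$.
\item[(ii)] The $M_{f(\boc)}$, $\boc\in\bn^r$, form a basis of $\bu^+$ as a right $\bu_{>r}$-module. If $\fg$ is of finite type and $w=w_0$, then all $\xi_{\boc,\bod}$ lie in $\bn[q,q^{-1}]$ and the $M_{f(\boc)}$ form an $\ca$-basis of ${}_\ca\bu^+$.
\item[(iii)] The map $f$ is given by $f^{-1}(\boa^l)=L\bob^l$ for $1\le l\le r$.
\end{enumerate}
\end{thm}

The next theorem shows that this result is sharp. We say that $x\in\bu^+$ \emph{begins with} $E_\boc$ if $x\in E_\boc+\sum_{\bod>\boc}E_\bod\bu_{>r}$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] If all $c_k>0$ and $M_\boa$ begins with $E_\boc$, then $\boa=f(\boc)$. In particular, $f$ is the only linear map such that $M_{f(\boc)}$ begins with $E_\boc$ for all $\boc$.
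\item[(ii)] If $k^+\le r$, then $\xi_{\one-\mu_k,\one}\ne0$. Hence the differences $\bod-\boc$ for which $\xi_{\boc,\bod}$ is a nonzero scalar generate exactly the monoid $\sum_{k^+\le r}\bn\mu_k$.
\item[(iii)] If a monomial $E_{k_1}^{(a_1)}\cdots E_{k_n}^{(a_n)}$ begins with $E_\one$, then some subword of $(k_1,\dots,k_n)$ is a reduced word for $w^{-1}$.
\end{enumerate}
\end{thm}

Before giving the proofs we note that the elimination procedure of [CX] now computes the canonical basis from any pair $\boi,\boj$.

\begin{cor}
Let $\fg$ be of finite type and $w=w_0$. Let $b_\boc$ be the canonical basis element attached to $E_\boc$, that is, the unique bar-invariant element of $E_\boc+\sum_\bod q^{-1}\bz[q^{-1}]E_\bod$. Then $b_\boc\in M_{f(\boc)}+\sum_{\bod\succ\boc}\ca M_{f(\bod)}$.
\end{cor}

\begin{proof}
Start from $M_{f(\boc)}$, and run through the finitely many $\bod\succ\boc$ of the same weight in increasing lexicographic order. At each step subtract the bar-invariant multiple of $M_{f(\bod)}$ which moves the coefficient of $E_\bod$ into $q^{-1}\bz[q^{-1}]$. The result is bar-invariant, so it is $b_\boc$.
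\end{proof}

Part (ii) of Theorem \ref{main} follows from part (i). Indeed, the map $E_\boc x\mapsto M_{f(\boc)}x$ ($x\in\bu_{>r}$) is unipotent on each weight space of $\bu^+$. When $w=w_0$, its matrix in the PBW basis is unitriangular over $\ca$.

To prove part (i), give the vector space $\bq(q)[t_1,\dots,t_r]$ the product $t^\boa*t^\bob=q^{\phi(\boa,\bob)}t^{\boa+\bob}$, and put
\[
\Psi(x)=\sum_{\boa\in\bn^r}(M_\boa,x)\,t^\boa\qquad(x\in\bu^+).
\]
By [L2, 1.4.2], the twisted coproduct of $M_\boa$ is $\sum_{\boa'+\boa''=\boa}q^{\phi(\boa',\boa'')}M_{\boa'}\otimes M_{\boa''}$. Therefore $\Psi(xy)=\Psi(x)*\Psi(y)$. This is Feigin's homomorphism.

\begin{prop}\label{key}
There exists $f\in GL_r(\bz)$, satisfying $f(\bn^r)\subset\bn^r$ and Theorem \ref{main}(iii), such that:
\begin{enumerate}
\item[(a)] $\phi(f(\boc),f(\bod))=\psi(\boc,\bod)$ and $\sum_lf(\boc)_l\alpha_{j_l}=\sum_kc_k\beta_k$ for all $\boc,\bod\in\bz^r$;
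\item[(b)] $\Psi(P_k)-t^{f(\ep_k)}$ is an $\bn[q,q^{-1}]$-combination of terms $t^{f(\boc)}$ with $\boc\in\bz^r$, $\boc\prec\ep_k$;
\item[(c)] for $x\in\bu_{>r}$, $\Psi(x)$ is a combination of terms $t^{f(\boc)}$ with $\boc\in\bz^r$, $\boc\preceq0$.
\end{enumerate}
\end{prop}

Let us deduce Theorem \ref{main}(i) from the proposition. By (a) and the definition of $\psi$,
\[
(t^{f(\ep_1)})^{*c_1}*\dots*(t^{f(\ep_r)})^{*c_r}=\Big(\prod_kq_{i_k}^{\binom{c_k}2}\Big)t^{f(\boc)}.
\]
So by (b), $\Psi(E^*_\bod)-t^{f(\bod)}$ is an $\bn[q,q^{-1}]$-combination of terms $t^{f(\boc)}$ with $\boc\prec\bod$. Write $M_{f(\boc)}=\sum_\bod E_\bod\xi_{\boc,\bod}$ with $\xi_{\boc,\bod}\in\bu_{>r}$. For $x\in\bu_{>r}$, the number
\[
(\xi_{\boc,\bod},x)=(M_{f(\boc)},E^*_\bod x)
\]
is the coefficient of $t^{f(\boc)}$ in $\Psi(E^*_\bod)*\Psi(x)$. By (c) it vanishes unless $\boc\preceq\bod$. By nondegeneracy the same is true of $\xi_{\boc,\bod}$. If $|E_\bod|=|E_\boc|$, then $\xi_{\boc,\bod}$ is a scalar, namely the coefficient of $t^{f(\boc)}$ in $\Psi(E_\bod^*)$. This lies in $\bn[q,q^{-1}]$, and equals $1$ for $\bod=\boc$. Thus Theorem \ref{main} is reduced to Proposition \ref{key}, for which we need three lemmas.

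\begin{lem}\label{minor}
Let $\om=\om_{i_k}$. For $x\in\bu^+$ we have $(x,P_k)=\langle xv_{w_{\le k}\om},v_{w_{\le k-1}\om}\rangle$. Hence the coefficients of $\Psi(P_k)$ are bar-invariant elements of $\bn[q,q^{-1}]$.
\end{lem}

\begin{proof}
This description of dual root vectors as quantum minors is well known; we check it in our conventions. We may take $x=E_\boc\xi$ of weight $\beta_k$, with $\xi\in\bu_{>r}$ homogeneous. If $\boc=\ep_k$ and $\xi=1$, both sides are $1$, because
\[
E_{\beta_k}v_{w_{\le k}\om}=T_{w_{\le k-1}}(E_{i_k}F_{i_k}v_\om)=v_{w_{\le k-1}\om}.
\]
Let $\boc\ne\ep_k$, so that the left side is $0$. If $c_1=\dots=c_k=0$, then $x\in\bu_{>k}$ and the right side is $0$ by \eqref{kill}. Otherwise the least $m$ with $c_m\ne0$ satisfies $m<k$, and $x\in E_{\beta_m}\bu^+$. Since $w_{\le k-1}^{-1}\beta_m$ is a negative root, $w_{\le k-1}\om-\beta_m$ is not a weight of $V(\om)$. So the right side is again $0$. The last assertion follows from Proposition \ref{pos}.
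\end{proof}

Let $p_k\in\bn[t_1,\dots,t_r]$ be the value of $\Psi(P_k)$ at $q=1$. By the lemma, $p_k$ and $\Psi(P_k)$ involve the same $t^\boa$. The value of $\Psi(E^*_\boc)$ at $q=1$ is $p^\boc=p_1^{c_1}\cdots p_r^{c_r}$. For $X=(X_1,\dots,X_r)$ and dominant $\la$, put
\[
\sigma_k(X)=x_{i_1}(X_1)\bar s_{i_1}\cdots x_{i_k}(X_k)\bar s_{i_k},\qquad
\Delta_{k,\la}(X)=\langle\sigma_k(X)v_\la,v_\la\rangle,\qquad \Delta=\Delta_{r,\rho}.
\]
For $\boc$ supported in $\{1,\dots,k\}$ we have
\begin{equation}\label{path}
E_\boc v_{w_{\le k}\la}=E_{i_1}^{(c_1)}T_{i_1}\cdots E_{i_k}^{(c_k)}T_{i_k}v_\la .
\end{equation}
At $q=1$ this vector is the coefficient of $X^\boc$ in $\sigma_k(X)v_\la$.

\begin{lem}\label{lead}
Let $\boc^0=\sum_{m\le k}\la(h_{i_m})\ep_m$, and let $\boc\in\bn^r$ be supported in $\{1,\dots,k\}$. Then $\langle E_\boc v_{w_{\le k}\la},v_\la\rangle$ is $1$ if $\boc=\boc^0$, and is $0$ unless $\boc\preceq\boc^0$. Thus $\Delta_{k,\la}-X^{\boc^0}$ is a combination of terms $X^\boc$ with $\boc\prec\boc^0$.
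\end{lem}

\begin{proof}
The first claim follows from \eqref{path}, since $E_i^{(\la(h_i))}T_iv_\la=v_\la$. Suppose that the pairing is nonzero. Then for each $m\le k$,
\[
\la-\sum_{l\le m}c_l\beta_l=w_{\le m}\big(\la-\gamma_m(\boc^0-\boc)\big)
\]
is a weight of $V(\la)$. So $\gamma_m(\boc^0-\boc)$ is a nonnegative combination of simple roots. For $m\ge k$ we have $\gamma_m(\boc^0-\boc)=0$, because $|E_\boc|=|E_{\boc^0}|$. Hence $n_m(\boc^0-\boc)\ge0$ for all $m$.
\end{proof}

\begin{lem}\label{ansatz}
The polynomial $\Delta(p)\in\bc[t]$ has a single term, with coefficient $1$. The $p_k$ are algebraically independent. If
\[
\pi_k=\frac{\Delta_{k,\om_{i_k}}(p)}{\Delta_{k-1,\om_{i_k}}(p)},\qquad z_k=\pi_k^{-1}\prod_{m<k}\pi_m^{-a_{i_mi_k}},
\]
then, with the pairings evaluated at $q=1$,
\begin{equation}\label{inv}
t^{-\boa^l}=\sum_{\bob\in\bn^r}\big\langle E_{i_1}^{(b_1)}\cdots E_{i_r}^{(b_r)}v_{u_l\om_{j_l}},v_{\om_{j_l}}\big\rangle\,z^\bob\qquad(1\le l\le r).
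\end{equation}
In particular $\bc(p_1,\dots,p_r)=\bc(t_1,\dots,t_r)$.
\end{lem}

\begin{proof}
By Proposition \ref{pbw} and \eqref{kill}, $M_\boa v_{w\rho}=\sum_\boc(M_\boa,E^*_\boc)E_\boc v_{w\rho}$. Multiply by $t^\boa$, sum over $\boa$ and put $q=1$. This gives
\begin{equation}\label{same}
x_{j_1}(t_1)\cdots x_{j_r}(t_r)\,\bar w\,v_\rho=\sigma_r(p)v_\rho,\qquad \bar w=\bar s_{i_1}\cdots\bar s_{i_r}.
\end{equation}
Hence $\Delta(p)=\langle v_{w\rho},y_{j_r}(t_r)\cdots y_{j_1}(t_1)v_\rho\rangle$, and the first assertion follows from \eqref{mono}.

Let $t\in(\bc^\times)^r$. Since $\Delta(p)\neq0$, the Birkhoff decomposition gives a unique $y\in N^-$ with $\sigma_r(p)\in yB^+$. Put $g_l=y^{-1}x_{j_1}(t_1)\cdots x_{j_l}(t_l)$. By \eqref{sl2}, $g_l\in B^-u_lB^-$. We show by downward induction that
\begin{equation}\label{flag}
g_l\in u_lB^- .
\end{equation}
We have $B^-w^{-1}B^-=B^-N'\bar w^{-1}$, where $N'=N^+\cap\bar w^{-1}N^-\bar w$. So $g_r\bar w=bn$ with $b\in B^-$ and $n\in N'$. The stabilizer of $\bc v_\rho$ is $B^+$, so \eqref{same} gives $g_r\bar w\in B^+$. Therefore $b\in H$ and $g_r\in w^{-1}B^-$. Now assume \eqref{flag} for $l$, and put $j=j_l$. Then
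\[
g_{l-1}=g_lx_j(-t_l)\in u_lB^-s_jB^-=u_{l-1}x_j(\bc)B^- .
\]
For $\zeta\ne0$ the coset $u_{l-1}x_j(\zeta)B^-$ lies in $B^-u_lB^-$, which does not contain $g_{l-1}$. So $g_{l-1}\in u_{l-1}B^-$, as required.

Put $\om=\om_{j_l}$. Applying $\iota$ to \eqref{flag}, we find a scalar $\zeta$ with
\[
y_{j_1}(t_1)\cdots y_{j_l}(t_l)v_\om=\zeta\,\iota(y)v_{u_l\om}.
\]
Since $\iota(y)\in N^+$, pairing with $v_{u_l\om}$ and using \eqref{mono} gives $\zeta=t^{\boa^l}$. Pairing with $v_\om$ then gives
\begin{equation}\label{ty}
t^{-\boa^l}=\langle\iota(y)v_{u_l\om},v_\om\rangle .
\end{equation}
The element $y$ depends only on $p(t)$, and the $\boa^l$ form a basis of $\bz^r$. So $t\mapsto p(t)$ is injective on $(\bc^\times)^r$, and the $p_k$ are algebraically independent.

For generic $t$, all $\Delta_{k,\om_i}(p)$ are therefore nonzero. We claim that
\[
\sigma_k(p)\in y_{i_1}(z_1)\cdots y_{i_k}(z_k)\,\eta_kN^+,\qquad \eta_k=\pi_1^{h_{i_1}}\cdots\pi_k^{h_{i_k}}\in H.
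\]
Assume this for $k-1$, and put $i=i_k$. Since $N^+\bar s_i\subset x_i(\bc)\bar s_iN^+$, there is $\zeta\in\bc$ with
\[
\sigma_k(p)\in y_{i_1}(z_1)\cdots y_{i_{k-1}}(z_{k-1})\,\eta_{k-1}x_i(\zeta)\bar s_iN^+ .
\]
Acting on $v_{\om_i}$ gives $\Delta_{k,\om_i}(p)=\zeta\Delta_{k-1,\om_i}(p)$, so $\zeta=\pi_k$. The claim for $k$ follows from \eqref{sl2} and the identity $\eta_{k-1}y_i(\pi_k^{-1})=y_i(z_k)\eta_{k-1}$. Thus $\iota(y)=x_{i_1}(z_1)\cdots x_{i_r}(z_r)$, and \eqref{ty} becomes \eqref{inv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For a nonzero polynomial $R$ in $p_1,\dots,p_r$, let $\nu(R)\in\bz^r$ be its lexicographically largest exponent. Extend $\nu$ to the nonzero elements of $\bc(p)=\bc(t)$ by $\nu(R/R')=\nu(R)-\nu(R')$. Define a linear map $g:\bz^r\to\bz^r$ by $g(\boa)=\nu(t^\boa)$.

\medskip
\emph{Step 1: $g(\boa^l)=L\bob^l$.}
Lemma \ref{lead} gives $\nu(\pi_k)=\ep_k$, so $\nu(z^\bob)=-L\bob$. If $\bob$ and $\bob'$ both occur in \eqref{inv}, then $\sum_k(b_k-b'_k)\alpha_{i_k}=0$. The $m$-th coordinate of $-L(\bob-\bob')$ is therefore
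\[
(b_m-b'_m)+\sum_{k<m}a_{i_mi_k}(b_k-b'_k).
\]
So $\bob>\bob'$ implies $\nu(z^\bob)>\nu(z^{\bob'})$, and \eqref{inv} yields $\nu(t^{-\boa^l})=-L\bob^l$.

\medskip
\emph{Step 2: $g$ is an isometry.}
Let the torus whose character group is the root lattice act on $\bc(t)$, with weight $\alpha_{j_l}$ on $t_l$. Then $p_k$ has weight $\beta_k$. Comparing leading coefficients shows that an eigenvector $R$ has the same weight as $p^{\nu(R)}$. Hence
\begin{equation}\label{wt}
\sum_la_l\alpha_{j_l}=\sum_kg(\boa)_k\beta_k ,
\end{equation}
and consequently
\begin{equation}\label{sym}
\phi(\boa,\bob)+\phi(\bob,\boa)=\psi(g\boa,g\bob)+\psi(g\bob,g\boa).
\end{equation}

Dividing the commutator for $*$ by $q-1$ and putting $q=1$ defines a Poisson bracket
\[
\{t^\boa,t^\bob\}=\big(\phi(\boa,\bob)-\phi(\bob,\boa)\big)t^{\boa+\bob},
\]
which extends to $\bc(t)$. For $k<l$, Proposition \ref{pbw}(iii) gives
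\[
\Psi(P_l)*\Psi(P_k)-q^{\beta_k\cdot\beta_l}\Psi(P_k)*\Psi(P_l)=\sum_\boc\chi_\boc\Psi(E^*_\boc),\qquad\chi_\boc\in\bq(q).
\]
The left side vanishes at $q=1$, and the $p^\boc$ are linearly independent. So every $\chi_\boc$ is regular and zero at $q=1$. It follows that
\[
\{p_l,p_k\}\in(\beta_k\cdot\beta_l)\,p_kp_l+\bc[p_{k+1},\dots,p_{l-1}].
\]
All terms of the second summand are lexicographically smaller than $p_kp_l$. We deduce that for all nonzero $R,R'\in\bc(p)$ the function
\[
\frac{\{R,R'\}}{RR'}-\big(\psi(\nu R,\nu R')-\psi(\nu R',\nu R)\big)
\]
is either zero or has $\nu<0$. For polynomials in $p$ this follows from the Leibniz rule. It extends to quotients, because in each argument the expression turns products into sums. For $R=t^\boa$ and $R'=t^\bob$ the function is constant, so it is zero. Together with \eqref{sym} this gives
\[
\phi(\boa,\bob)=\psi(g\boa,g\bob).
\]

\medskip
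\emph{Step 3: definition of $f$.}
Since $\phi$ is nondegenerate, $g$ is injective. Thus distinct $t^\boa$ have distinct values of $\nu$, and $\nu$ of a polynomial in $t$ is the largest $g(\boa)$ among its exponents $\boa$. In particular $\ep_k=\nu(p_k)$ lies in $g(\bn^r)$. So $g\in GL_r(\bz)$, and $f=g^{-1}$ maps $\bn^r$ into $\bn^r$. Steps 1 and 2 give Theorem \ref{main}(iii) and (a).

Let $\kappa_k(q)$ be the coefficient of $t^{f(\ep_k)}$ in $\Psi(P_k)$. Every other term $t^{f(\boc)}$ of $\Psi(P_k)$ has $\boc<\ep_k$. By Lemma \ref{lead}, the coefficient of $t^{f(\one)}$ in $\Delta(p)$ is the positive integer $\prod_k\kappa_k(1)$. Lemma \ref{ansatz} now shows that
\begin{equation}\label{delta}
\Delta(p)=t^{f(\one)}
\end{equation}
and that $\kappa_k(1)=1$ for all $k$. As $\kappa_k$ is bar-invariant and lies in $\bn[q,q^{-1}]$, we get $\kappa_k=1$.

\medskip
\emph{Step 4: proof of} (b).
Let $S$ be the finite set of nonzero vectors $\ep_k-\boc$, where $1\le k\le r$ and $t^{f(\boc)}$ occurs in $p_k$. We must show that every $n_m$ is nonnegative on $S$. Let $\Theta$ be the open convex cone of linear forms $\sum_m\theta_mn_m$ with all $\theta_m$ real and positive. Let $\Theta'$ consist of those $\theta\in\Theta$ which are nonnegative on $S$. This is a closed subset of $\Theta$. It is not empty: the $\mu_m$ and the elements of $S$ are lexicographically positive, so $\Theta'$ contains $\boc\mapsto\sum_k\varepsilon^kc_k$ for small $\varepsilon>0$.

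Let $\theta\in\Theta'$, and grade $\bc[t]$ by $\deg t^\boa=\theta(g\boa)$. The top component $\hat p_k$ of $p_k$ has degree $\theta(\ep_k)$. By Lemma \ref{lead}, every term $X^\boc\ne X^\one$ of $\Delta$ has $\theta(\boc)<\theta(\one)$. So the top component of $\Delta(p)$ is $\hat p_1\cdots\hat p_r$. By \eqref{delta} this product has a single term, and hence so does each $\hat p_k$. This says that $\theta$ is strictly positive on $S$. Therefore $\Theta'$ is also open, and $\Theta'=\Theta$. Each $n_m$ lies in the closure of $\Theta$, so it is nonnegative on $S$. With Lemma \ref{minor} and Step 3, this proves (b).

\medskip
\emph{Step 5: proof of} (c).
Let $x\in\bu_{>r}$ be homogeneous, and suppose that $n_k$ is positive on some $\boc$ for which $t^{f(\boc)}$ occurs in $\Psi(x)$. Order $\bz^r$ by comparing $n_k$ first and breaking ties lexicographically. This total order is translation invariant and refines $\preceq$. So by (b) the leading term of each $\Psi(P_l)$ is $t^{f(\ep_l)}$.

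Let $\kappa t^{f(\boc)}$ be the leading term of $\Psi(x)$. Then $n_k(\boc)>0$, so by \eqref{npsi} there is an $l$ with $\psi(\ep_l,\boc)>0$. By (a), we have $\beta_l\cdot|x|=\psi(\boc,\ep_l)+\psi(\ep_l,\boc)$, and the coefficient of $t^{f(\boc+\ep_l)}$ in $\Psi(\partial_lx)$ is
\[
\kappa\,q^{\psi(\boc,\ep_l)}\big(1-q^{2\psi(\ep_l,\boc)}\big)\ne0 .
\]
This is therefore the leading coefficient of $\Psi(\partial_lx)$. Since $\psi(\ep_l,\boc+\ep_l)>0$, the argument can be repeated, and $\partial_l^nx\ne0$ for all $n$. But $x\in\bu_{>l}$, so this contradicts Proposition \ref{pbw}(iv).
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) By hypothesis, $t^\boa$ has coefficient $1$ in $p^\boc$ and does not occur in $p^\bod$ for $\bod<\boc$. By Lemma \ref{lead} and \eqref{delta}, it occurs in
\[
p^{\boc-\one}\Delta(p)=p^{\boc-\one}\,t^{f(\ep_1)}\cdots t^{f(\ep_r)}.
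\]
So $t^\boa$ can be obtained by choosing one term from each factor of $p^\boc$ in such a way that, for each $k$, one copy of $p_k$ contributes $t^{f(\ep_k)}$. The coefficients of the $p_k$ are nonnegative integers, so there is only one choice of terms with product $t^\boa$. This choice is then invariant under permutations of equal factors. Hence every copy of $p_k$ contributes $t^{f(\ep_k)}$, and $\boa=f(\boc)$.

(ii) Put $\boc=\one-\mu_k\in\bn^r$ and $i=i_k$. We compute \eqref{path} for $\la=\rho$ and $q=1$, applying the $r$ factors $E_{i_m}^{(c_m)}\bar s_{i_m}$ from right to left. Those with $m>k^+$ or $m<k$ fix $v_\rho$. The factor with $m=k^+$ sends $v_\rho$ to $F_iv_\rho$. Those with $k<m<k^+$ fix $F_iv_\rho$, and the one with $m=k$ sends it to $-v_\rho$. So $X^\boc$ has coefficient $-1$ in $\Delta$.

If $X^\bod$ occurs in $\Delta$ and $t^{f(\boc)}$ occurs in $p^\bod$, then $\boc\preceq\bod\preceq\one$, so $\bod$ is $\boc$ or $\one$. Taking the coefficient of $t^{f(\boc)}$ in \eqref{delta} therefore gives $\xi_{\boc,\one}(1)-1=0$. The last assertion of (ii) follows from Theorem \ref{main}(i) and the description of the lattice $\{\boc:\sum c_k\beta_k=0\}$ in Section 1.

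(iii) Call the monomial $M$. By \eqref{kill} and Lemma \ref{lead}, $\langle Mv_{w\rho},v_\rho\rangle=1$. Hence $v_{w\rho}=F_{k_n}^{(a_n)}\cdots F_{k_1}^{(a_1)}v_\rho$. At $q=1$ the right side lies in the Demazure module generated by $v_{u\rho}$, where $u$ is the Bruhat-largest product of a subword of $(k_n,\dots,k_1)$. That module contains $v_{w\rho}$ only if $w\le u$ (see [Ku, Chapters VII, VIII]). So $(k_n,\dots,k_1)$ contains a reduced word for $w$.
\end{proof}

As an example, take type $A_3$ and $\boi=\boj=(1,2,3,2,1,2)$, a word which is adapted to no quiver. The data of Theorem \ref{main}(iii) are
\[
\begin{array}{c|c|c|c}
l&\boa^l&\bob^l&L\bob^l\\ \hline
1&(1,0,0,0,0,0)&(1,0,0,0,0,0)&(1,0,0,0,0,0)\\
2&(1,1,0,0,0,0)&(0,1,0,0,1,0)&(1,0,0,-1,1,0)\\
3&(1,1,1,0,0,0)&(0,0,1,1,1,0)&(1,0,0,0,1,0)\\
4&(1,0,1,1,0,0)&(0,1,1,0,1,0)&(1,-1,1,-1,1,0)\\
5&(0,0,1,1,1,0)&(1,1,1,0,0,0)&(0,0,1,0,0,0)\\
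6&(0,1,1,0,1,1)&(0,1,1,0,1,1)&(0,1,0,1,0,1)
\end{array}
\]
and solving for $f$ gives
\[
M_{f(\boc)}=E_1^{(c_1)}E_2^{(c_2+c_5)}E_3^{(c_3+c_4+c_5)}E_2^{(c_3)}E_1^{(c_2+c_3)}E_2^{(c_6)} .
\]
In type $B_2$, with $\alpha_1$ short and $\boi=\boj=(2,1,2,1)$, the same rule gives $f(\boc)=(c_1,\,c_2+2c_3,\,c_2+c_3,\,c_4)$, in agreement with [CX].

Type $B_2$ also shows that the monomials must depend on $\boi$. The weight space of weight $3\alpha_1+\alpha_2$ has dimension $3$. Its monomials are multiples of $Y_a=E_1^{(a)}E_2E_1^{(3-a)}$, $0\le a\le3$, and any three of the $Y_a$ are linearly independent. The two lexicographically largest PBW vectors span the plane of $Y_2,Y_3$ for $\boi=(1,2,1,2)$, and the plane of $Y_0,Y_1$ for $\boi=(2,1,2,1)$. A monomial basis triangular for both words would thus contain multiples of all four $Y_a$, which is impossible.

\end{document}
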